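\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tf}{\tilde f}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\row}{row}

\begin{document}
\title{The Maximal Amplitude of Interacting Solitons in the Novikov-Veselov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find sharp amplitude bounds for any number of interacting line solitons of the Novikov-Veselov equation on the background $U=-\ve<0$. For every point of the totally non-negative Grassmannian, the supremum of $U$ over the phase constants is given in closed form. It is less than $\ve$, and it is attained only by O-type solitons. When the spectral angles are not confined to a half circle, every Pfaffian solution with non-negative terms still satisfies $-\ve\le U<3\ve$. The constant $3$ is best possible and does not depend on the number of solitons.
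\end{abstract}

\section{Introduction}
\subsection{The Novikov-Veselov Equation}
With $z=x+iy$, the Novikov-Veselov (NV) equation \cite{vn} for a real function $U$ reads
\[
U_t=\pa_z^3U+\pa_{\bar z}^3U+3\pa_z(VU)+3\pa_{\bar z}(\bar VU),\qquad \pa_{\bar z}V=\pa_zU .
\]
Fix $\ve>0$. Line solitons on the background $-\ve$ are obtained by Moutard transformations \cite{an,c1} or by dressing \cite{bdt}. Those whose spectral parameters lie on a circle (type (II) in \cite{c1}) have the form
\begin{equation}\label{tau}
U=-\ve+2\pa_z\pa_{\bar z}\ln\tau,\quad V=2\pa_z^2\ln\tau,\quad
\tau=\sum_{I\subset\{1,\dots,M\}}c_IT_I\,e^{\sum_{j\in I}(\theta_j+s_j)} .
\end{equation}
The real angles $\alpha_1,\dots,\alpha_M$ are distinct modulo $\pi$, the $s_j$ are real phase constants, and
\begin{gather*}
\theta_j=-2\sqrt\ve\,(x\sin\alpha_j+y\cos\alpha_j)+2\ve^{3/2}t\sin3\alpha_j,\\
T_I=\prod_{i<j,\ i,j\in I}\tan\frac{\alpha_j-\alpha_i}2 .
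\end{gather*}
The real vector $c\ne0$ is supported on sets of one parity. For all $J,J'$ of the other parity it satisfies the Wick relations
\begin{equation}\label{wick}
\sum_{j\in J\triangle J'}(-1)^{|(J\triangle J')_{>j}|}\,c_{J\triangle\{j\}}\,c_{J'\triangle\{j\}}=0,
\end{equation}
where $J_{>j}=\{i\in J:i>j\}$. The principal Pfaffians of a skew matrix satisfy (\ref{wick}). If $c$ is supported on sets of one size $N$, then (\ref{wick}) are the Pl\"ucker relations, and $c_I=\det H_I$ for an $N\times M$ matrix $H$.

We call $\tau$ \emph{positive} if all $c_IT_I\ge0$. Each term of $\tau$ dominates for suitable $s_j$. Hence, up to an overall sign, positivity is equivalent to the absence of zeros for all phase constants; compare \cite[Proposition 3.7]{hhl}. The main example is
\begin{equation}\label{tnn}
c_I=\det H_I\ge0,\qquad \alpha_1<\dots<\alpha_M<\alpha_1+\pi ,
\end{equation}
in which $H$ is a point of the totally non-negative (TNN) Grassmannian. The sets $I$ with $\det H_I>0$ are the \emph{bases}. An index lying in all bases or in none can be removed by changing the phase constants. If there is no such index, $H$ is \emph{irreducible}. Two terms that differ by an exchange of $i$ and $j$ give the $[i,j]$-soliton, of amplitude $2\ve\sin^2\frac{\alpha_j-\alpha_i}2$ above the background.

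\subsection{Amplitudes of Interactions}
Miles \cite{mi} found that two equal shallow water solitons can produce a fourfold amplitude. For the KP-(II) equation, maximal amplitudes of multi-soliton patterns were studied in \cite{bmot}, and a ninefold amplification by three solitons in \cite{cbkk}. For the NV equation, Chang \cite{c1} introduced the class (\ref{tnn}) and computed the height at the crossing of two solitons of O-type or P-type. He treated the Mach-type soliton in \cite{c2}. These computations concern $2\times4$ matrices. The later papers \cite{c3,hhl} study the regularity and the combinatorics of Pfaffian solitons of the BKP equation. We know of no amplitude bound for general NV line solitons.

Let $H$ be irreducible and TNN. Call $k$ a \emph{cut} if $|I\cap\{1,\dots,k\}|$ is the same for all bases $I$. The cuts divide the columns into $r$ blocks. Let $a_l<b_l$ be the first and last angles of the $l$-th block, and let $E$ be the union of the arcs $[a_l,b_l]$. For $\sigma\in\{\pm1\}^r$ put $\beta_l=b_l$ if $\sigma_l=1$ and $\beta_l=a_l$ otherwise, and define
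\[
\Delta(\sigma)=\prod_{l<m}\sin(\beta_m-\beta_l),\qquad W(\sigma)=\sqrt{\Delta(\sigma)\Delta(-\sigma)},
\]
\begin{equation}\label{qE}
q_E=\frac{\sum_\sigma W(\sigma)\cos\big(\sum_l\sigma_l(b_l-a_l)\big)}{\sum_\sigma W(\sigma)} .
\end{equation}

\begin{theorem}\label{t1}
For the solution (\ref{tnn}) with $H$ irreducible,
\[
-\ve\le U\le-\ve\,q_E<\ve .
\]
The supremum of $U$ over $x,y,t$ and the phase constants equals $-\ve q_E$. It is attained if and only if every block has two columns (the O-type).
\end{theorem}

\begin{theorem}\label{t2}
For every positive $\tau$, with any number of angles in any position,
\[
-\ve\le U<3\ve .
\]
The constant $3$ cannot be lowered.
\end{theorem}

Both proofs locate an extremum through the critical point equations of commuting flows. This strategy is known for finite-gap solutions in one space dimension; see \cite{wr} and, for the maximal amplitude of the focusing NLS equation, \cite{bt}. Here the equations are expressed by a rational function built from the gradient of the wave function.

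Section 2 computes the variation of the amplitude. Section 3 proves Theorem \ref{t1} and relates it to the asymptotic solitons. Section 4 proves Theorem \ref{t2}, and Section 5 contains final remarks.

\section{Real Pfaffian Potentials}
This section writes the amplitude as a variance and its derivatives as residues.

A \emph{state} is a pair $(\alpha,w)$, where the angles are distinct modulo $\pi$, $w$ is a probability vector, and $w_I$ is proportional to $c_IT_I$ for a solution $c$ of (\ref{wick}). Let $\cS_M$ be the set of states. Its closure $\overline\cS_M$, in which angles may collide, is compact. The substitution $c_I\to c_Ie^{\sum_{j\in I}s_j}$ preserves (\ref{wick}). So at each point $(x,y,t)$ the terms of a positive $\tau$, divided by $\tau$, form a state. Write $\la\cdot\ra$ for the average over $w$, and put $p_j=e^{i\alpha_j}$ and $Z=\sum_{j\in I}p_j$. Differentiating (\ref{tau}) gives
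\begin{equation}\label{var}
U=-\ve q,\qquad q=1-2D,\qquad D=\big\la|Z-\la Z\ra|^2\big\ra .
\end{equation}
In particular $U\ge-\ve$. Our task is to maximize $D$.

Let $\lambda=e^{i\beta}$. A prime denotes $d/d\beta$, and $h^*(\beta)=h(\beta+\pi)$. Put $\eta=(-1)^{|I|}$ and
\[
\omega_j=\tan\frac{\beta-\alpha_j}2,\qquad R_I=\prod_{j\in I}\frac{\lambda-p_j}{\lambda+p_j}=\prod_{j\in I}i\omega_j ,
\]
\[
f=\big\la(\lambda+Z-\la Z\ra)R_I\big\ra,\qquad
\tf=\big\la(\lambda^{-1}+\bar Z-\la\bar Z\ra)R_I\big\ra .
\]
Then $R_I^*=1/R_I$, and $\tf=\eta\bar f$ for real $\beta$. Expanding $R_I$ gives
\begin{equation}\label{exp}
\begin{array}{lll}
f=\lambda-2\la Z\ra+O(\lambda^{-1}),&\tf=q\lambda^{-1}+O(\lambda^{-2})&(\lambda\to\infty),\\[2pt]
f=\eta q\lambda+O(\lambda^2),&\tf=\eta\lambda^{-1}+O(1)&(\lambda\to0).
\end{array}
\end{equation}

The symbol $\Res h$ denotes the sum of the residues of $h\,d\beta$ over $\mathbb R/2\pi\mathbb Z$. If $h$ is rational in $\lambda$, with poles only on the unit circle and at $0,\infty$, then
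\begin{equation}\label{res}
\Res h=-i\big([h]_\infty-[h]_0\big),
\end{equation}
where the brackets are the constant terms of the Laurent expansions. The \emph{data} of $h$ are the vectors $u,v$ with entries $u_j(h)=h(\alpha_j)$ and $v_j(h)=\Res_{\alpha_j+\pi}h$. If $h,k$ have at most simple poles at the $\alpha_j+\pi$ and no other real poles, then
\begin{equation}\label{pair}
\Res[hk^*]=\sum_j\big(u_j(h)v_j(k)+v_j(h)u_j(k)\big).
\end{equation}

From now on $\theta(\beta)$ denotes any real trigonometric polynomial with $\theta^*=-\theta$. Its values and derivatives at finitely many points that are distinct modulo $\pi$ can be prescribed freely. Put $\theta_I=\sum_{j\in I}\theta(\alpha_j)$ and $\chi_\theta=e^\theta\la e^{\theta_I}R_I\ra$. The next lemma is a form of the BKP bilinear identity \cite{djkm}.

\begin{lemma}\label{l1}
On $\cS_M$, the data of $\chi_\theta,f,\tf$ lie in a complex subspace $L$ that depends only on $c$ and on which the form (\ref{pair}) vanishes. If $c_I=\det H_I$, then $L\subset\ker H\oplus\row H$. On $\overline\cS_M$, for all $\theta,\hat\theta$,
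\begin{equation}\label{bil}
\Res[\chi_\theta\chi_{\hat\theta}^*]=0,\qquad \Res[\chi_\theta f^*]=0 .
\end{equation}
Conversely, if the angles are distinct modulo $\pi$ and $w$ is supported on one parity, the first identity implies (\ref{wick}) for $c_I=w_I/T_I$.
\end{lemma}

\begin{proof}
For $J$ of parity opposite to the support, let $\ell_J$ have the entries
\[
u_j=(-1)^{|J_{>j}|}c_{J\setminus\{j\}}\ \ (j\in J),\qquad
v_j=-2\eta(-1)^{|J_{>j}|}c_{J\cup\{j\}}\ \ (j\notin J),
\]
and zeros elsewhere. Let $L$ be the span of the $\ell_J$. The relations (\ref{wick}) say exactly that the $\ell_J$ are mutually orthogonal for (\ref{pair}). Cramer's rule gives the statement about $H$.

For $j\notin I$ we have $T_{I\cup\{j\}}=(-1)^{|I_{>j}|}T_I\prod_{i\in I}\omega_i(\alpha_j)$. It follows that the data of $\chi_\theta$ are, up to normalization,
\[
\sum_J i^{|J|-1}T_J\,e^{\theta_J}\ell_J .
\]
Take $\theta=\zeta\lambda+\bar\zeta/\lambda$ and differentiate at $\zeta=0$ to see that the data of $f,\tf$ lie in $L$ too. This proves (\ref{bil}) on $\cS_M$. It extends to the closure because $\Res$ is an integral over two fixed circles. The converse holds because the functions $e^{\theta_J+\hat\theta_{J'}}$ are linearly independent.
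\end{proof}

Define
\[
\cA=f\tf^*-\tf f^*,\qquad \cB=f'\tf^*-\tf'f^* .
\]
Below, $\pa/\pa\alpha_j$ is taken at fixed $c$.

\begin{lemma}\label{l2}
On $\cS_M$ one has $\pa q/\pa s_j=-i\Res_{\alpha_j}\cA$ and $\pa q/\pa\alpha_j=-i\Res_{\alpha_j}\cB$. Moreover
\begin{align}
\cA&=i\sum_j\frac{\pa q/\pa s_j}{\sin(\beta-\alpha_j)},\label{A}\\
\cB&=-2iq+i\sum_j\Big(\frac{\pa q}{\pa\alpha_j}\cot(\beta-\alpha_j)+\frac{\pa q/\pa s_j}{4\cos^2\frac{\beta-\alpha_j}2}\Big).\label{B}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{exp}) and (\ref{res}), every variation satisfies $\delta q=i\Res[\delta f\,\tf^*]$.

When $s_j$ varies, $L$ is transformed by $(u_j,v_j)\to(e^{-s_j}u_j,e^{s_j}v_j)$. So the data of $\delta f$, plus the vector with entries $(u_j(f),-v_j(f))$ in position $j$, lie in $L$. Pairing with $\tf$ gives $\Res[\delta f\,\tf^*]=-\Res_{\alpha_j}\cA$.

When $\alpha_j$ varies, $L$ is fixed, so the variation of the data of $f$ is orthogonal to the data of $\tf$. Now $\delta(u_j(f))=(\delta f)(\alpha_j)+f'(\alpha_j)$, and $\delta f$ has a double pole at $\alpha_j+\pi$ with coefficient $v_j(f)$. Hence
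\[
\Res[\delta f\,\tf^*]=v_j(f)\tf'(\alpha_j)-f'(\alpha_j)v_j(\tf)=-\Res_{\alpha_j}\cB .
\]

Finally, $\cA^*=-\cA$ and $\cB^*=\cB-\cA'$, which determine the principal parts at $\alpha_j+\pi$. At $\lambda=0,\infty$ we have $\cA=0$ and $\cB=-2iq$ by (\ref{exp}). This gives (\ref{A}) and (\ref{B}).
\end{proof}

Put $g=f/\tf$. For real $\beta$ we have $g=e^{2i\varphi}$ with $\varphi$ real-analytic. If $\cA\equiv0$, then $g^*=g$ and
\begin{equation}\label{Bg}
\cB=\tf\tf^*g'=-ff^*(1/g)'=2i\varphi'\,\tf f^* .
\end{equation}

For a point of $\overline\cS_M$, represent the angles modulo $\pi$ by \emph{sites} $\gamma_1<\dots<\gamma_n<\gamma_1+\pi$. The \emph{charge} $Q_l$ is the number of $j\in I$ with $p_j=e^{i\gamma_l}$, minus the number with $p_j=-e^{i\gamma_l}$. We regard $w$ as a distribution of $Q\in\mathbb Z^n$ and write $\omega_l=\tan\frac{\beta-\gamma_l}2$. Then
\[
Z=\sum_lQ_le^{i\gamma_l},\qquad R_I=R_Q=\prod_l(i\omega_l)^{Q_l},\qquad \theta_I=Q\cdot\theta=\sum_lQ_l\theta(\gamma_l).
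\]
The coordinate vectors are denoted by $e_l$.

\section{Interactions of Solitons from the Grassmannian}
In this section we assume (\ref{tnn}). A state is \emph{critical} if all $\pa q/\pa s_j$ vanish, that is, if $\cA\equiv0$.

\subsection{Critical states}
We use two classical facts. First, a vector in the row space of a TNN matrix of rank $N$ has at most $N-1$ sign changes, zeros being discarded \cite{gk}. Second, $\ker H$, with the signs of alternate coordinates reversed, is the row space of a TNN matrix $H^\perp$ of rank $M-N$, whose minors are the complementary minors of $H$.

\begin{lemma}\label{l3}
At a critical state with $H$ irreducible, $M$ is even and
\[
f=\lambda K(\lambda)\Big/\prod_j(\lambda+p_j),
\]
where $K$ is an even monic polynomial of degree $M$ without zeros on the unit circle. Each $\pa q/\pa\alpha_j$ is non-zero, with sign $(-1)^{N+M/2+j+1}$.
\end{lemma}

\begin{proof}
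Let $C=\prod_j\cos\frac{\beta-\alpha_j}2$. Let $\mathcal P$ be the space of real trigonometric polynomials with frequencies $-\frac M2-1,-\frac M2,\dots,\frac M2+1$. A non-zero element has at most $M+2$ zeros modulo $2\pi$. Let $\mathcal W$ consist of those $F\in\mathcal P$ for which $F/C$ has data in $\ker H\oplus\row H$. Since $C(\alpha_j)>0$ and $C'(\alpha_j+\pi)$ alternates in sign, these conditions read
\begin{equation}\label{cond}
HD_1\big(F(\alpha_j)\big)_j=0,\qquad H^\perp D_2\big(F(\alpha_j+\pi)\big)_j=0,
\end{equation}
with positive diagonal matrices $D_1,D_2$. By Lemma \ref{l1}, $\mathcal W$ contains $P=i^{-N}C\chi_0$ and the real and imaginary parts $F_1,F_2$ of $i^{-N}Cf$.

(a) \emph{A non-zero $F\in\mathcal W$ has at least $N$ zeros in $\mathcal I=[\alpha_1,\alpha_M]$ and at least $M-N$ in $\mathcal I+\pi$, counted with multiplicity.} Suppose it had fewer than $N$ in $\mathcal I$. There $F$ would be a positive function times a non-zero polynomial in $\beta$ of degree less than $N$. This contradicts (\ref{cond}), because by the Cauchy-Binet formula $H$ times a positive diagonal matrix times the $M\times N$ Vandermonde matrix is invertible. The second count is the same. The frequencies of $P$ are at most $M/2$, so $P$ has exactly these zeros.

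(b) \emph{The elements of $\mathcal W$ have no common real zero $\mu$.} Otherwise evaluation at $\mu$ is, on $\mathcal P$, a linear combination of the conditions (\ref{cond}). The difference is a combination of evaluations in $[\alpha_1,\alpha_1+2\pi)$. Its coefficients have at most $(N-1)+(M-N-1)+1+2=M+1$ sign changes. A product of $M+2$ factors $\sin\frac{\beta-\mu_k}2$ can match these signs and lies in $\mathcal P$, so all the coefficients vanish. Then $\row H$ or $\row H^\perp$ contains a coordinate vector, contrary to irreducibility.

(c) Let $\mathbf n=(F_1,F_2)/P$ and $\mathcal G=(\alpha_M,\alpha_1+\pi)$. For a unit vector $\mathbf e$ put $F_{\mathbf e}=\mathbf e\cdot(F_1,F_2)$, which is not identically zero by (\ref{exp}). The identity $\cA\equiv0$ says that $\mathbf n(\beta)$ and $\mathbf n(\beta+\pi)$ are parallel. Given $\beta\in\mathcal G$, choose $\mathbf e$ orthogonal to both. Then $\beta$, $\beta+\pi$ and the zeros in (a) exhaust the zeros of $F_{\mathbf e}$. So $F_{\mathbf e}/P$ changes sign at $\beta$ and $\beta+\pi$, but not across $\mathcal I$ or $\mathcal I+\pi$. It therefore has opposite signs at $\beta_1$ and $\beta_1+\pi$ for every other $\beta_1\in\mathcal G$. As $\beta$ was arbitrary, $\mathbf n$ and $\mathbf n^*$ are non-zero and point in opposite directions throughout $\mathcal G$.

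Now let $\mathbf e$ be arbitrary, and choose $\beta\in\mathcal G$ with $F_{\mathbf e}(\beta)\neq0$. For all $F\in\mathcal W$ near $F_{\mathbf e}$, the ratio $F/P$ has opposite signs at $\beta$ and $\beta+\pi$. By (a) and parity, $F$ has at least one more zero than $P$ on each of the two half circles between these points. So all its $M+2$ zeros are real. By (b), a multiple zero of $F_{\mathbf e}$ could be perturbed within $\mathcal W$ into non-real zeros. Hence every $F_{\mathbf e}$ has $M+2$ simple real zeros.

It follows that $F_1F_2'-F_2F_1'$ has no real zero, that $F_1,F_2$ have no common complex zero, and that $g=(F_1+iF_2)/(F_1-iF_2)$ has modulus one only on the unit circle. Since $g$ vanishes at $\lambda=0$, it is a finite Blaschke product, and $\varphi'>0$.

Write $\tf=\tilde K/(\lambda\prod(\lambda+p_j))$, with $\tilde K(0)\ne0$. We have shown that $K$ has no zeros on the circle and is coprime to $\tilde K$. The identity $\cA\equiv0$ reads $K\tilde K^*=K^*\tilde K$, so $\tilde K$ and $K$ are even. Therefore $f^*=-f/R_{\{1,\dots,M\}}$. By Lemma \ref{l2} and (\ref{Bg}),
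\[
\frac{\pa q}{\pa\alpha_j}=-2\eta(-1)^{M/2}\varphi'(\alpha_j)\,|f(\alpha_j)|^2\Res_{\alpha_j}\prod_i\omega_i^{-1},
\]
which has the stated sign.
\end{proof}

\subsection{O-type solitons}
\begin{lemma}\label{l4}
Let $H$ have the rows $e_{2l-1}+h_le_{2l}$, $1\le l\le r$, and let $\alpha_{2l-1}=a_l$, $\alpha_{2l}=b_l$. Exactly one choice of $h_l>0$ is critical, and there $q=q_E$.
\end{lemma}

\begin{proof}
In terms of $\sigma$, the function $\ln w$ is a polynomial of degree at most two. Choose the $h_l$ so that its linear part vanishes. Then $D$ is even in $s$, so this state is critical.

At any critical state, Lemma \ref{l1} gives for the data of $f$
\[
u_{2l-1}=-h_lu_{2l},\qquad v_{2l}=h_lv_{2l-1},
\]
and these numbers are non-zero by Lemma \ref{l3}. Put $G=e^{i(1-r)\beta}K(e^{i\beta})$ and $S=\prod_j\sin(\beta-\alpha_j)$. Up to constant factors, $f=G/C$ and $ff^*=G^2/S$. Thus $G(a_l)/G(b_l)<0$, and the residues $u_jv_j$ of $ff^*$ at $a_l$ and $b_l$ cancel. This means
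\[
|S'(a_l)|^{-1/2}G(a_l)+|S'(b_l)|^{-1/2}G(b_l)=0,\qquad 1\le l\le r .
\]
These are $r$ linear equations for the lower coefficients of $K$. By multilinearity and Vandermonde's formula, their determinant is a non-zero constant times
\[
\sum_\sigma\Delta(\sigma)\prod_l|S'(\beta_l)|^{-1/2}>0 .
\]
The product $\prod_l|S'(\beta_l)|$ equals $\Delta(\sigma)/\Delta(-\sigma)$ times $\prod_{i<j}\sin(\alpha_j-\alpha_i)$. So the terms of this sum are proportional to $W(\sigma)$, and Cramer's rule gives
\[
K(\lambda)=\sum_\sigma W(\sigma)\prod_l\big(\lambda^2-e^{2i\beta_l}\big)\Big/\sum_\sigma W(\sigma).
\]
This determines $h_l=-u_{2l-1}/u_{2l}$. By (\ref{exp}), $q=(-1)^rK(0)/\prod_jp_j$, which equals (\ref{qE}) because $W(\sigma)=W(-\sigma)$.
\end{proof}

The derivatives of $q$ in the $h_l$ vanish at this state, so Lemma \ref{l3} gives $\pa q_E/\pa b_l<0$. As $b_l\to a_l$, (\ref{qE}) tends to its value for the remaining arcs. Hence \emph{adding an arc strictly decreases $q_E$}.

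\subsection{Proof of Theorem \ref{t1}}
Let $\mathcal K$ be the set of states (\ref{tnn}) with at most $M$ angles, all in $E$, for which the number of chosen indices in each arc is constant. It contains all states of the given solution. Take a sequence in $\mathcal K$ along which $D$ tends to its supremum. Pass to a convergent subsequence with a fixed number of angles and fixed counts in the arcs. The limit has constant total charge and satisfies
\[
\sum_{Q,\hat Q}w_Qw_{\hat Q}\,e^{Q\cdot\theta+\hat Q\cdot\hat\theta}\Res\big[R_{Q-\hat Q}\,e^{\theta-\hat\theta}\big]=0 .
\]
If $\hat Q_l>Q_l$, the pole at $\gamma_l$ contributes $e^{(Q+e_l)\cdot\theta+(\hat Q-e_l)\cdot\hat\theta}$ times a polynomial in the derivatives of $\theta-\hat\theta$ at $\gamma_l$. Its degree in the first derivative is exactly $\hat Q_l-Q_l-1$. Poles at other sites involve other variables, and the poles at $\gamma_m+\pi$ give exponentials of a different total charge. So a positive degree cannot be cancelled, and each $Q_l$ takes at most two consecutive values.

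Subtract from each charge its minimum, and discard the sites of constant charge. This preserves $D$ and the identity above. By Lemma \ref{l1} the result is an irreducible state in $\mathcal K$, and it maximizes $D$.

An irreducible maximizer is critical. By Lemma \ref{l3}, none of its angles is interior to $E$, since such an angle could be moved in both directions. An arc containing one of its angles therefore contains exactly two, its endpoints, and exactly one of these is chosen. So the maximizer is of O-type, on some of the arcs. Lemma \ref{l4} and the monotonicity of $q_E$ show that all arcs are used and that $q=q_E$. This proves the bound and the statement on attainment. Formula (\ref{qE}) gives $q_E\ge\cos|E|>-1$, where $|E|<\pi$ is the total length.

It remains to approach the bound with the given $H$. The connected components of the matroid of a TNN matrix form a non-crossing partition \cite{arw}. So the first and last columns $i,j$ of a block lie in one component; otherwise the last element of the component of $i$ would be a cut. Some circuit then contains $i$ and $j$. Hence there is a set $B$ such that $B\cup\{i\}$ and $B\cup\{j\}$ are bases of the block. In every block let $s_k\to+\infty$ for $k\in B$, and $s_k\to-\infty$ for the other $k\ne i,j$. The limit is an O-type state on $E$, and the remaining constants $s_j$ make its $h_l$ arbitrary. \qed

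\subsection{Asymptotic solitons}
The set $E$ can be read off far from the interaction. The first part of the next statement was conjectured in \cite[Section 3]{c1}.

\begin{proposition}
Let $H$ be irreducible and TNN, let $|\alpha_j|<\pi/2$, and let the sums $\alpha_i+\alpha_j$, $i<j$, be distinct. The $[i,j]$-solitons present as $y\to+\infty$, and those present as $y\to-\infty$, have the same labels as for the KP-(II) solution with the matrix $H$ and $k_j=\alpha_j$, which are classified in \cite{bc,ck}. For either sign of $y$, the union of their arcs $[\alpha_i,\alpha_j]$ is $E$.
\end{proposition}

\begin{proof}
Fix $t$. On the ray $(x,y)=-\rho(\sin\gamma,\cos\gamma)$ with $|\gamma|\le\pi/2$, we have $\theta_j=2\sqrt\ve\rho\cos(\gamma-\alpha_j)+O(1)$. The dominant basis as $\rho\to\infty$ is given by the greedy algorithm, so it depends only on the order of the numbers $|\gamma-\alpha_j|$. The KP phases $k_jx+k_j^2y$ have the same order on the ray $\rho(2\gamma,-1)$.

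As $\gamma$ increases, the dominant basis changes only at values $(\alpha_i+\alpha_j)/2$, where $i$ is exchanged for $j>i$. Each exchange is one $[i,j]$-soliton, in both equations. At $\gamma=-\pi/2$ the basis maximizes every count $|I\cap\{1,\dots,k\}|$, and at $\gamma=\pi/2$ it minimizes them. So a soliton with $i\le k<j$ occurs exactly when $k$ is not a cut. On the opposite rays all orders are reversed.
\end{proof}

\begin{corollary}
Under these hypotheses, let $A_1,\dots,A_m$ be the amplitudes of the solitons present as $y\to+\infty$, or of those present as $y\to-\infty$. Put $\Theta=\sum_k\arcsin\sqrt{A_k/2\ve}$. Then, everywhere,
\[
U+\ve\le2\ve\sin^2\min(\Theta,\pi/2)\le\Big(\sum_k\sqrt{A_k}\Big)^2 .
\]
For given amplitudes with $\Theta<\pi/2$, the first bound is best possible.
\end{corollary}

\begin{proof}
We have $U+\ve\le\ve(1-\cos|E|)$ and $|E|\le\min(2\Theta,\pi)$. For sharpness take O-type arcs whose gaps shrink to zero. In (\ref{qE}) only the two constant $\sigma$ survive, so $q_E\to\cos2\Theta$.
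\end{proof}

\noindent\textbf{Remark.} For $r=2$, Theorem \ref{t1} shows that the O-type height computed in \cite{c1} is the global maximum. For two equal amplitudes $A<\ve$ it tends to $4A(1-A/2\ve)$ at the critical angle, rather than to the value $4A$ stated there. The P-type matrix has one block. So $U+\ve$ stays below the amplitude of the $[1,4]$-soliton for every $\ve$, and the enhancement for small $\ve$ suggested in \cite{c1} does not occur.

\section{Interactions at Arbitrary Angles}
This section proves Theorem \ref{t2}. We begin with sharpness. For $\pi/4<a<\pi/2$ take the angles $(-a,\,a,\,\frac\pi2-a,\,\frac\pi2+a)$. Then $T_{13}=T_{24}=T_{14}T_{23}=1$. The matrix with rows $(1,T_{23}^{-1},0,0)$ and $(0,0,1,T_{14}^{-1})$ gives
\[
\tau=(e^{\theta_1}+e^{\theta_2})(e^{\theta_3}+e^{\theta_4}).
\]
These are two perpendicular solitons, with $\max U=-\ve+4\ve\sin^2a$. This tends to $3\ve$ as $a\to\pi/2$.

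For the upper bound, fix $M$. We may assume that the maximum of $D$ on $\overline\cS_M$ exceeds $1$, so that $q<-1$ at a maximizer. We shall show that $q\ge-3$ there and that no maximizer lies in $\cS_M$. By (\ref{var}) this proves the theorem. Sections 4.1 and 4.2 apply to every maximizer.

\subsection{The equations at a maximizer}
Let $\xi$ be a smooth $\pi$-periodic function, and move the angles by $\dot\alpha_j=\xi(\alpha_j)$ at fixed $c$. The logarithmic derivative of $T_I$ is
\[
\sum_{i<j,\ i,j\in I}\frac{\xi(\alpha_j)-\xi(\alpha_i)}{\sin(\alpha_j-\alpha_i)},
\]
which extends smoothly to colliding angles. So this is a smooth flow of $(\alpha,w)$ that preserves $\cS_M$ and its closure. The same is true of the flows in $s_j$. The derivatives of $q$ along these flows are continuous and vanish at a maximizer.

For a fixed real $\beta$ away from the sites, take $\xi(\alpha)=\cot(\beta-\alpha)$ near the sites. Passing to the limit from $\cS_M$ in (\ref{A}) and (\ref{B}) gives $\cA\equiv0$ and $\cB\equiv-2iq$. By (\ref{Bg}),
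\begin{equation}\label{ode}
\tf\tf^*g'=-2iq,\qquad ff^*(1/g)'=2iq,\qquad ff^*=-qg/\varphi' .
\end{equation}
Regard $g$ as a rational function of $\lambda^2$. By (\ref{exp}) it has a simple zero at $0$, with derivative $q$, and a simple pole at $\infty$. By (\ref{ode}) all its critical points lie on the unit circle, at sites. Its degree is at least two, since $|q|>1$. So it has at least two distinct critical points. We need the following property of such functions, familiar from \cite{eg}.

\medskip
\noindent$(*)$ \emph{Between consecutive zeros of $\varphi'$, the function $\varphi$ varies by less than $\pi$.}

\medskip
Indeed, all critical values have modulus one. So $g$ maps each component of $\{|g|\ne1\}$ conformally onto the inside or the outside of the circle. The inverse map is algebraic and extends continuously to the boundary, so $g$ is injective on the closure of the component. An arc between consecutive critical points lies in one such closure. This proves $(*)$.

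Next, (\ref{ode}) gives
\[
\frac f{f^*}=\frac{\tf}{\tf^*}=\frac{\tf^2g'}{-2iq}=\frac{f^2(1/g)'}{2iq}.
\]
This function equals $-1$ at $\lambda=0,\infty$, and it can have poles only at $\lambda=\pm e^{i\gamma_l}$. It is inverted by $*$. Hence $f/f^*=-R_d$ for some $d\in\mathbb Z^n$, and (\ref{exp}) gives $\la Z\ra=\frac12\sum_ld_le^{i\gamma_l}$.

From now on we replace $Q$ by $Q-d/2$. Then $Z=\sum_lQ_le^{i\gamma_l}$ has mean zero. Let $\Lambda$ be the set of $Q$ such that $Q+d/2$ is an integer vector whose sum has the parity of $|I|$. For $Q+d/2\in\mathbb Z^n$ put
\[
\Phi_Q=f^*R_{Q+d/2},\qquad\text{so that}\qquad \Phi_Q^2=(qg/\varphi')R_{2Q}.
\]
For $Q\in\Lambda$ and real $\beta$ we have $\Phi_Q/\bar\Phi_Q=g$. Thus $\Phi_Q$ is a real multiple of $e^{i\varphi}$. The second identity in (\ref{bil}) becomes
\begin{equation}\label{lin}
\sum_Qw_Q\,e^{Q\cdot\theta}\Res[\Phi_Qe^\theta]=0\qquad\text{for all }\theta .
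\end{equation}

Keep $f$ fixed and regard (\ref{lin}) as a linear equation for $w$. \emph{Every finitely supported probability distribution on $\Lambda$ that satisfies (\ref{lin}) has $\la|Z|^2\ra=D$.} To see this, take $\theta=\zeta\lambda+\bar\zeta/\lambda$ and apply $\pa/\pa\bar\zeta$ at $\zeta=0$. This gives $\la\Res[\Phi_Q(\bar Z+\lambda^{-1})]\ra=0$. By (\ref{exp}),
\[
\Phi_Q=-\lambda+2Z+O(\lambda^{-1})\ \text{ at }\infty,\qquad \Phi_Q=-q\lambda+O(\lambda^2)\ \text{ at }0 .
\]
So (\ref{res}) gives $2\la|Z|^2\ra-1+q=0$, as claimed.

\subsection{Local form of the linear equation}
Let $k_l\ge0$ be the order of vanishing of $\varphi'$ at $\gamma_l$. For $J\in\Lambda+e_1$ put $\Psi_J=i\Phi_J$. Then
\begin{equation}\label{psi}
\Psi_J=\pm e^{i\varphi}|q/\varphi'|^{1/2}\prod_l|\omega_l|^{J_l},\qquad \Psi_J\Psi_J^*=(q/\varphi')e^{2i\varphi}
\end{equation}
on the real line. At $\gamma_l$, the order of $\Psi_J$ is the integer $J_l-k_l/2$, and that of $\Psi_J^*$ is $-J_l-k_l/2$. Also $\Phi_{J+e_l}=\Psi_J\omega_l$ and $\Phi_{J-e_l}=-\Psi_J/\omega_l$. Collecting the coefficient of $e^{J\cdot\theta}$ shows that (\ref{lin}) is equivalent to
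\begin{equation}\label{loc}
\sum_l\Res_{\gamma_l}\ \omega_l^{-1}\Big(w_{J-e_l}\Psi_Je^{\theta-\theta(\gamma_l)}+w_{J+e_l}\Psi_J^*e^{-\theta+\theta(\gamma_l)}\Big)=0
\end{equation}
for all $J$ and $\theta$.

The $l$-th summand depends only on the derivatives of $\theta$ at $\gamma_l$, so it must be constant. Its two terms, when their weights are non-zero, have the exact degrees $k_l/2-J_l$ and $k_l/2+J_l$ in $\theta'(\gamma_l)$. A negative degree means that the term vanishes. Positive degrees can cancel only if $J_l=0$. So every $Q$ in the support satisfies
\[
\big(Q_l=-1\ \text{ or }\ Q_l\ge k_l/2-1\big)\quad\text{and}\quad\big(Q_l=1\ \text{ or }\ Q_l\le1-k_l/2\big).
\]
In particular $|Q_l|\le1$. By the definition of $f$, the order $k_l$ of the pole of $ff^*$ is at most $\max Q_l-\min Q_l$. Hence $k_l\le2$ and $\sum_lk_l\le M$. Moreover $Q_l=\pm\frac12$ if $k_l=1$, and $Q_l\in\{0,\pm1\}$ otherwise. If $k_l=2$, both values $\pm1$ occur.

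Write
\[
w_Q=c_Q\,T(Q),\qquad T(Q)=\prod_{l<m}|\omega_l(\gamma_m)|^{Q_lQ_m}.
\]
The ratios $T(J\mp e_l)/T(J)$ cancel the values at $\gamma_l$ of the factors $|\omega_m|^{\pm J_m}$, $m\ne l$, in $\Psi_J$ and $\Psi_J^*$.

Call an interval \emph{falling} if $\varphi'<0$ on it, and \emph{rising} if $\varphi'>0$. Put $\kappa_l=1$ if the interval just left of $\gamma_l$ is falling, and $\kappa_l=-1$ otherwise. Since $q<0$, (\ref{psi}) shows that $\Psi_J^*/\Psi_J$ has the sign $\kappa_l$ there. Put $\sigma_m=(-1)^{J_m-k_m/2}$. The sign of $\Psi_Je^{-i\varphi}$ just left of $\gamma_l$ is $\sigma_1\cdots\sigma_{l-1}$ times a sign independent of $l$.

Suppose that $k_l=2$ and $J_l=0$. The coefficient of $\theta'(\gamma_l)$ in (\ref{loc}) gives $c_{J-e_l}=\kappa_lc_{J+e_l}$. Therefore \emph{a site with $k_l=2$ has falling intervals on both sides, and $c$ is even in $Q_l$.} In the constant term, the first derivatives of the factors $|\omega_m|^{\pm J_m}$ cancel. What remains is proportional to the constant term in the Laurent expansion of $e^{i\varphi}(q/\varphi')^{1/2}$ at $\gamma_l$. That term is a real multiple of $F_l=e^{i\varphi(\gamma_l)}$, because $\varphi'(\gamma_l)=0$.

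All other poles in (\ref{loc}) are simple. So, for $c$ with the supports and the evenness just found, (\ref{lin}) is equivalent to
\begin{equation}\label{gam}
\sum_lF_l\,\sigma_1\cdots\sigma_{l-1}\,\Gamma_lc=0 .
\end{equation}
Here $\sigma_m$ acts by multiplication, and $\Gamma_l$ acts on the $l$-th variable only:
\[
\begin{array}{lll}
k_l=0:&(\Gamma_lc)(0)=\nu_l\big(c(-1)+\kappa_lc(1)\big),&(\Gamma_lc)(\pm1)=0,\\[3pt]
k_l=1:&(\Gamma_lc)(\tfrac12)=\nu_lc(-\tfrac12),&(\Gamma_lc)(-\tfrac12)=\kappa_l\nu_lc(\tfrac12),\\[3pt]
k_l=2:&(\Gamma_lc)(\pm1)=\nu_lc(0),&(\Gamma_lc)(0)=\mu_lc(1).
\end{array}
\]
The constants satisfy $\nu_l>0$ and $\mu_l\in\mathbb R$, and $\mu_l$ vanishes exactly when the Laurent coefficient above does.

Equation (\ref{lin}) is unchanged when $(\gamma_1,Q_1)$ is replaced by $(\gamma_1+\pi,-Q_1)$. We may therefore start the cyclic numbering at any site.

\subsection{Reduction to symmetric states}
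We now change $c$, keeping it non-negative, non-zero, supported on $\Lambda$ and a solution of (\ref{gam}). After normalization, $\la|Z|^2\ra=D$ is preserved by Section 4.1.

First we remove the sites with $k_l=0$, one at a time. Number the sites so that $1<l<n$. Write the operator in (\ref{gam}) as
\[
\Gamma_-+F_lS\,\Gamma_l+\sigma_l\Gamma_+,\qquad S=\sigma_1\cdots\sigma_{l-1},
\]
where $\Gamma_-$ and $\sigma_l\Gamma_+$ collect the terms before and after $l$. Let $c^0,c^\pm$ be the restrictions of $c$ to $Q_l=0,\pm1$. Then (\ref{gam}) reads
\begin{equation}\label{split}
(\Gamma_--\Gamma_+)c^\pm=0,\qquad(\Gamma_-+\Gamma_+)c^0+\nu_lF_lS(c^-+\kappa_lc^+)=0 .
\end{equation}
We need a non-zero $\hat c\ge0$, of the parity of $c^0$, with $(\Gamma_-+\Gamma_+)\hat c=0$. We then place it at $Q_l=0$ and drop the site. If $c^+=c^-=0$, take $\hat c=c^0$. Otherwise there are two cases.

\begin{itemize}
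\item \emph{Rising interval.} Take the leftmost such site in the interval. Then $k_{l-1}=1$ and $\Gamma_{l-1}=\nu_{l-1}X_{l-1}$, where $X_m$ reverses the sign of $Q_m$. The operator $X_{l-1}$ commutes with $\Gamma_-$ and anticommutes with $\Gamma_+$. So $\hat c=X_{l-1}(c^++c^-)$ works.

\item \emph{Falling interval.} Here $\kappa_l=1$, so by (\ref{split}) we may replace $(c^-,c^+)$ by $(c^-+c^+,0)$. Do the same at the neighbours $m=l\pm1$ that have $k_m=0$. At each neighbour define an operator $Y_m$ by
\[
(Y_mc)(-1)=c(0),\qquad (Y_mc)(-\tfrac12)=c(\tfrac12),\qquad (Y_mc)(0)=c(1)
\]
for $k_m=0,1,2$ respectively, all other values being zero. On the functions under consideration,
\[
\Gamma_mY_m+Y_m\Gamma_m=\nu_m,\qquad \Gamma_mY_m-Y_m\Gamma_m=\nu_m\sigma_m,\qquad Y_m\sigma_m=-\sigma_mY_m .
\]
Use the first relation for $m=l+1$ and the second for $m=l-1$. In both cases
\[
(\Gamma_-+\Gamma_+)Y_mc^-=Y_m(\Gamma_--\Gamma_+)c^-+\nu_mF_mSc^-=\nu_mF_mSc^- .
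\]
By $(*)$, there are $x_\pm>0$ with $\nu_lF_l=x_-\nu_{l-1}F_{l-1}+x_+\nu_{l+1}F_{l+1}$. So
\[
\hat c=c^0+(x_-Y_{l-1}+x_+Y_{l+1})c^-
\]
solves the equation. It is non-zero, because $c^0=0$ would force $c^-=0$ in (\ref{split}).
\end{itemize}

Now only sites with $k_l=1,2$ remain. Start the numbering at the right end of a falling interval. The sites with $k_l=1$ then form pairs $m,m+1$ bounding the rising intervals, with $\kappa_m=1$ and $\kappa_{m+1}=-1$. The operator $X_mX_{m+1}$ commutes with every term of (\ref{gam}) and preserves $\Lambda$. We may thus replace $c$ by $(1+X_mX_{m+1})c$ for each pair.

After this, $c$ is invariant under the group generated by these operators and by the $X_l$ with $k_l=2$. So $w$ is a mixture of distributions proportional to $T(Q)$ on single orbits of the group. Each of them is invariant under $Q\to-Q$, and hence has $\la Z\ra=0$. The average of their variances is $D$, so one of them has variance at least $D$.

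This orbit distribution belongs to $\overline\cS_M$, up to a constant shift of the charges. To see this, use two adjacent indices for each pair. Give them the coefficients $c_\emptyset=c_{\{m,m+1\}}=1$ if $Q_m=Q_{m+1}$ on the orbit, and $c_{\{m\}}=c_{\{m+1\}}=1$ if $Q_m=-Q_{m+1}$. For a site with $Q_l=\pm1$, use the first alternative with two angles tending to $\gamma_l$. The product of these blocks satisfies (\ref{wick}). With $Q$ equal to the indicator vector of $I$ minus $\frac12$, the weight $T_I$ equals $T(Q)$ times the exponential of an affine function of $Q$, which the phase constants remove. At most $\sum_lk_l\le M$ angles are used. Hence \emph{the orbit distribution is another maximizer}.

\subsection{End of the proof}
Apply Sections 4.1 and 4.2 to this new maximizer; $f,\varphi,k_l$ now refer to it. Its symmetry and the definition of $f$ show that $d/2$ is its centre of symmetry. So its centred charges are the $Q$ above. Sites of constant charge have $k_l=0$ and can be ignored.

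Suppose it contains a pair $m,m+1$. The charges there are half-integers, so $k_m=k_{m+1}=1$. Evaluate (\ref{gam}) at $J=X_mQ$, with $Q$ in the support. Exactly the terms $m$ and $m+1$ are non-zero. So $F_m$ and $F_{m+1}$ are parallel, contrary to $(*)$.

There are therefore no pairs. In particular, the original maximizer had no site with $k_l=1$, so it had one with $k_l=2$. It cannot lie in $\cS_M$, where each charge takes at most two consecutive values.

The new maximizer has $Q_l=\pm1$ at each of its $n$ sites. Since no $k_l$ equals $1$ and at least two are non-zero, we have $n\ge2$ and all intervals are falling. Evaluate (\ref{gam}) at a point of the support with its $l$-th coordinate replaced by $0$. Only the $l$-th term survives. If $k_l=0$, it is non-zero, which is impossible. So $k_l=2$ and $\mu_l=0$ for every $l$.

Consider the rational function $\psi=\Phi_0=\pm e^{i\varphi}(q/\varphi')^{1/2}$. It satisfies
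\begin{equation}\label{ends}
\psi^*=-\psi,\qquad \psi\sim-\lambda\ \text{ at }\infty,\qquad \psi\sim\pm q\lambda\ \text{ at }0 .
\end{equation}
It has simple poles at the sites, with no constant terms in its Laurent expansions there. Its reflection $\psi/g$ also has poles only at the sites and at $0,\infty$. Their Wronskian is the non-zero constant $2iq$, so they have no common zero and have the same ratio $\psi''/\psi$.

This ratio is $\pi$-periodic, has poles only at the sites, and tends to $-1$ at $\lambda=0,\infty$. The absence of a constant term in $\psi$ gives
\[
\psi''/\psi=2(\beta-\gamma_l)^{-2}+\text{const}+O\big((\beta-\gamma_l)^2\big).
\]
Consequently
\[
\frac{\psi''}\psi=-1+\sum_l\frac2{\sin^2(\beta-\gamma_l)},\qquad
\sum_{m\ne l}\frac{\cos(\gamma_l-\gamma_m)}{\sin^3(\gamma_l-\gamma_m)}=0 .
\]
These are the trivial monodromy conditions of \cite{dg}, and we solve them by the convexity argument of \cite{mu}. They describe a critical point of $\sum_{l<m}\sin^{-2}(\gamma_m-\gamma_l)$. On the convex set $\gamma_1<\dots<\gamma_n<\gamma_1+\pi$, this function is strictly convex modulo translations. Its critical points are therefore the equally spaced configurations.

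Translating $\beta$, we obtain $\psi''=(2n^2/\sin^2n\beta-1)\psi$. The solutions are spanned by $e^{\pm i\beta}(n\cot n\beta\mp i)$. By (\ref{ends}), $\psi$ is a multiple of $e^{i\beta}(n\cot n\beta-i)$. This behaves like $-i(n+1)\lambda$ at $0$ and like $i(n-1)\lambda$ at $\infty$. Hence
\[
|q|=\frac{n+1}{n-1}\le3 .
\]
Theorem \ref{t2} follows. \qed

\section{Concluding Remarks}
For solutions from the TNN Grassmannian, the maximal height over all phase constants depends only on the set of angles covered by the asymptotic solitons. It is given by (\ref{qE}) and stays below $2\ve$ above the background. At arbitrary angles the sharp ceiling is $4\ve$ above the background. Two perpendicular solitons already approach it, and no number of solitons reaches it.

For fixed phase constants, the maximum over $(x,y,t)$ may be smaller than $-\ve q_E$, and we have not determined it. Our results do not cover the solitons of types (I) and (III) in \cite{c1}, whose spectral parameters leave the circle. Nor do they cover $\tau$-functions with terms of both signs that happen to have no zeros in $(x,y,t)$, as can occur for the BKP equation \cite{hhl}.

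\end{document}
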